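\documentclass{webofc}
\usepackage[varg]{txfonts}
\usepackage{amsmath}
\def\vec#1{\boldsymbol{#1}}
\newcommand{\sigh}{\Sigma_c^{(*)}\bar{D}^{(*)}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}

\begin{document}
\title{Cutoff-free molecular description of the LHCb pentaquarks with nonperturbative pion exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\abstract{Coupled-channel analyses of the $P_c$ pentaquarks concluded from numerical cutoff scans that one-pion exchange requires $S$-wave-to-$D$-wave counter terms, and that renormalizability then fixes the spins of the $P_c(4440)$ and $P_c(4457)$. We solve the renormalization problem analytically for static pion exchange among all $S$- and $D$-wave $\sigh$ channels. With the relativistic propagator and pion couplings of those analyses, and with physical thresholds and widths, we prove that momentum-independent $S$-wave contact terms suffice to remove the cutoff $\Lambda$ completely. We construct their running and the cutoff-free equations, and show that the error is $O(\Lambda^{-1+\epsilon})$. The limit exists for all values of the two leading-order couplings, so it selects no spin assignment. With a nonrelativistic propagator, we prove that no choice of $S$-$S$ and $S$-$D$ counter terms through next-to-leading order makes the Green function converge.}
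\maketitle

\section{Introduction}

The LHCb Collaboration found hidden-charm pentaquarks in $\Lambda_b^0\to J/\psi pK^-$ in 2015~\cite{LHCb15}, and in 2019 resolved three narrow states, the $P_c(4312)$, $P_c(4440)$ and $P_c(4457)$~\cite{LHCb19}. They lie just below the $\Sigma_c\bar D$ and $\Sigma_c\bar D^*$ thresholds. In the molecular picture, heavy quark spin symmetry (HQSS) describes them and four partners with two contact couplings~\cite{Liu}. Two solutions reproduce the spectrum~\cite{Liu,Du20}. In solution $A$ the $P_c(4440)$ and $P_c(4457)$ have $J^P=\frac12^-$ and $\frac32^-$, and in solution $B$ the spins are exchanged. Du et al.~\cite{Du21,Du21b} included one-pion exchange (OPE) and varied the cutoff over a finite range. Following Ref.~\cite{Wang18}, they concluded that a next-to-leading-order (NLO) $S$-$D$ counter term is needed, and they rejected solution $A$ because it remained cutoff dependent. This selection is still in use~\cite{Wang26}, although other recent studies prefer $A$~\cite{Yildirim,Liang}.

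A finite scan cannot decide whether the cutoff can be removed, and the known general results do not decide it either. Epelbaum and Gegelia~\cite{EG} showed for two nucleons that, with a relativistic propagator, every \emph{iteration} of OPE is renormalized by the leading-order (LO) contact terms. Baru et al.\ carried this idea over to the $X(3872)$~\cite{Baru15,Baru16}. It does not imply that the \emph{solution} of the integral equation converges. That question was studied numerically in Ref.~\cite{EG}, and convergence fails there in the ${}^3P_0$ wave unless a further counter term is added. With a nonrelativistic propagator, attractive singular channels need counter terms~\cite{NTvK}, and the usual count is $n(n+1)/2$ for $n$ attractive eigenchannels~\cite{PV}. Yan et al.~\cite{Yan} questioned whether a tensor contact term can do this job for the pentaquarks, and left the matter open.

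Here we answer the question for both propagators. For the relativistic propagator of Ref.~\cite{Du21b}, we prove that the nonperturbative amplitudes have a limit without any $S$-$D$ term (Theorem~1), although the dimensionless pion coupling is as large as $3.6$. The limit places no restriction on the contact couplings (Theorem~2). For the nonrelativistic propagator, we prove that $S$-$D$ terms never suffice, however many are included (Theorem~3). We borrow the subtraction of integral equations from Refs.~\cite{HM,YEP} and the Mellin analysis of their ultraviolet behavior from Ref.~\cite{Danilov}. The new ingredient in Theorem~1 is a positivity property of the subtracted kernel, which controls all cutoffs at once. No fit to data is attempted.

\section{Framework}

\subsection{Interactions}

We use the $I=\frac12$ $\sigh$ channels in $S$ and $D$ waves, as in Scheme~II of Refs.~\cite{Du21,Du21b}. For a given $J^P$ there are $N$ channels, of which $k$ are $S$ waves (Table~\ref{tab}). The $N\times k$ matrix $\iota$ embeds the $S$ waves into the channel space.

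The pion couples to the spin $\vec\sigma/2$ of the light quark in the meson and to the spin $\vec S$ of the diquark in the baryon. At momentum transfer $\vec l$, the static OPE potential is $g\,(\vec\sigma\cdot\vec l)(\vec S\cdot\vec l)/(l^2+m_\pi^2)$ with $g=g_1g_2/F_\pi^2$. The values $g_1=0.57$, $g_2=0.42$ and $F_\pi=92.1$~MeV of Ref.~\cite{Du21b} give $g=28.2~\mathrm{GeV}^{-2}$. Moving a constant into the contact terms leaves
\begin{equation}\label{V}
V(\vec l)=\frac g3\,\frac{l^2S_{12}(\hat l)-m_\pi^2\,\vec\sigma\cdot\vec S}{l^2+m_\pi^2},\qquad
S_{12}(\hat l)=3(\vec\sigma\cdot\hat l)(\vec S\cdot\hat l)-\vec\sigma\cdot\vec S .
\end{equation}
Its partial-wave matrix is real and bounded, and $V(p,q)^T=V(q,p)$. For $m_\pi=0$ the potential is $-gS_{12}(\hat r)/(4\pi r^3)$, with partial waves
\begin{equation}\label{V0}
V^0_{\alpha\beta}(p,q)=-g\,t_{\alpha\beta}\int_0^\infty\frac{dr}r\,j_{L_\alpha}(pr)\,j_{L_\beta}(qr),
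\end{equation}
where $t$ is the matrix of $S_{12}(\hat r)$.

Let $j$ be the sum of the light spin $\vec s$ and the orbital angular momentum. After an orthogonal recoupling, $t$ is block diagonal in $j$:
\begin{equation}\label{t}
t_{\frac12}=\begin{pmatrix}0&\sqrt2\\ \sqrt2&-2\end{pmatrix},\quad
t_{\frac32}=\begin{pmatrix}0&1&2\\1&0&-1\\2&-1&0\end{pmatrix},\quad
t_{\frac52}=\begin{pmatrix}0&\sqrt{2/7}\\ \sqrt{2/7}&10/7\end{pmatrix},\quad
t_{\frac72}=-\frac47 .
\end{equation}
The bases ${}^{2s+1}L$ are $({}^2S,{}^4D)$, $({}^4S,{}^2D,{}^4D)$, $({}^2D,{}^4D)$ and $({}^4D)$. To obtain Eq.~\eqref{t}, quantize $\vec s$ along $\hat r$. Then $S_{12}$ vanishes for $s=\frac12$, equals $2(\vec s\cdot\hat r)^2-\frac52$ for $s=\frac32$, and connects the two spins with strength $\sqrt2$ at projection $\pm\frac12$. This projection has probability $\frac12$ in ${}^4S$, and probabilities $1,\frac12,\frac17,\frac9{14}$ in ${}^4D_j$ for $j=\frac12,\dots,\frac72$.

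The eigenvalues of the four blocks are $\{-1\pm\sqrt3\}$, $\{2,-1\pm\sqrt3\}$, $\{(5\pm\sqrt{39})/7\}$ and $\{-4/7\}$. The $S$-$S$ part of $t$ vanishes, and its $D$-$D$ part obeys
\begin{equation}\label{tDD}
t_{DD}\le\frac{5+\sqrt{39}}7=1.606\ldots<\frac{16}{\pi^2}=1.621\ldots
\end{equation}

\begin{table}[htb]
\centering
\caption{Blocks $t_j$ in each sector, and the numbers of channels ($N$), $S$ waves ($k$) and positive eigenvalues of $t$ ($n$).}
\label{tab}
\begin{tabular}{c|cccc}
\hline
$J^P$ & $j$ & $N$ & $k$ & $n$\\\hline
$1/2^-$ & $1/2,\ 1/2,\ 3/2$ & 7 & 3 & 4\\
$3/2^-$ & $1/2,\ 3/2,\ 3/2,\ 5/2$ & 10 & 3 & 6\\
$5/2^-$ & $3/2,\ 5/2,\ 5/2,\ 7/2$ & 8 & 1 & 4\\\hline
\end{tabular}
\end{table}

We measure momenta in units of a fixed renormalization scale and write $\langle q\rangle=\max(1,q)$. The letter $c$ denotes positive constants independent of the cutoff. With $\delta V=V-V^0$,
\begin{equation}\label{bounds}
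|V^0(p,q)-V^0(0,q)|\le c\min(1,p^2/q^2),\qquad
|\delta V(p,q)|\le c\,\langle\max(p,q)\rangle^{-5/4}.
\end{equation}
The first bound follows by expanding $S_{12}(\hat l)$ in $\vec p/q$, since the linear term drops out of even waves. The second is the angular average of $|\delta V(\vec l)|\le c\min(1,l^{-5/4})$.

\subsection{Lippmann-Schwinger equations}

Write $\int_q=\int_0^\Lambda q^2dq/(2\pi^2)$. For a point-like $S$-wave source $P$ and a momentum-independent $k\times k$ contact matrix $C$, the production amplitude at energy $E$ obeys
\begin{equation}\label{LSE}
U(p)=\iota Q-\int_qV(p,q)G(q)U(q),\qquad \phi=\iota^T\!\int_qGU,\qquad Q=P-C\phi .
\end{equation}
The propagator of Ref.~\cite{Du21b} is diagonal, with entries of the form
\begin{equation}\label{G}
G_\alpha(q)=\frac{m_\alpha^2}{E_\Sigma E_D}\,\frac1{E_\Sigma+E_D-E-i\Gamma_\alpha/2},\qquad m_\alpha^2=m_{\Sigma_c^{(*)}}m_{D^{(*)}},
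\end{equation}
where $E_\Sigma$ and $E_D$ are the relativistic energies. We need only the following properties.
\begin{itemize}
\item[(G1)] $G_\alpha$ is bounded, and $G_\alpha=m_\alpha^2/(2q^3)+O(q^{-4})$ at large $q$.
\item[(G2)] $\im G_\alpha\ge0$, and in each channel $\im G_\alpha>0$ on some interval of $q$.
\end{itemize}
With constant widths they hold at every real $E$. They also hold at all $E$ above the $\Lambda_c\pi\bar D$ threshold with the running $\Sigma_c^{(*)}\to\Lambda_c\pi$ width, set to zero below its threshold, provided the small $\bar D^*$ width is kept. The dimensionless ultraviolet coupling is
\begin{equation}\label{lambda}
\lambda_\alpha=\frac{g\,m_\alpha^2}{4\pi^2}.
\end{equation}
Its largest physical value is $3.62$, in the $\Sigma_c^*\bar D^*$ channels.

Only the $S$-wave rows of $V(0,q)$ are nonzero. Subtraction at $p=0$ therefore turns the first equation in \eqref{LSE} into
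\begin{equation}\label{sub}
(1+K)U=\iota u,\qquad (KU)(p)=\int_q\,[V(p,q)-V(0,q)]\,G(q)U(q),
\end{equation}
with $u=Q-\iota^T\int_qV(0,q)GU$.

We define the running of $C$ through a real auxiliary problem that contains neither $E$ nor $m_\pi$. Let $G^0_\alpha=\Theta(q-1)\,m_\alpha^2/(2q^3)$, and let $K^0$ be the operator $K$ built from $V^0$ and $G^0$. Given $k$-vectors $a$ and $b$, solve
\begin{equation}\label{ref}
(1+K^0)Y=\iota a+\frac g3\,t\,\iota b,
\end{equation}
which is uniquely possible for every $\Lambda$ by the Lemma below. Define a real $2k\times2k$ matrix $\MM(\Lambda)$, with $\MM(1)=1$, by
\begin{equation}\label{M}
\MM\binom ab=\binom{Q_Y}{\phi_Y},\qquad
Q_Y=a-\frac g3\,\iota^Tt\int_qG^0Y,\qquad \phi_Y=b+\iota^T\!\int_qG^0Y .
\end{equation}
Since $V^0(p,0)\iota=-\frac g3t\iota$, Eq.~\eqref{ref} can be written as
\begin{equation}\label{ref2}
Y(p)=\iota Q_Y-V^0(p,0)\,\iota b-\int_qV^0(p,q)G^0Y .
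\end{equation}
Take a second solution $Y'$ with data $(a',b')$. Multiply Eq.~\eqref{ref2} by $(G^0Y')^T$, integrate, and antisymmetrize in the two solutions. This gives
\begin{equation}\label{sympl}
\phi_{Y'}^TQ_Y-Q_{Y'}^T\phi_Y=b'^Ta-a'^Tb .
\end{equation}
Thus $\MM$ is symplectic, and in particular invertible.

To a solution $U$ of Eq.~\eqref{sub} we assign $(a,b)=\MM^{-1}(Q,\phi)$. Our renormalization condition is
\begin{equation}\label{ren}
a=P_R-C_R\,b,
\end{equation}
where $P_R$ and the symmetric matrix $C_R$ do not depend on $\Lambda$. HQSS is imposed by taking $C_R$ diagonal in $j$, with entries $C_{1/2}$ and $C_{3/2}$. In terms of the $k\times k$ blocks of $\MM$, Eq.~\eqref{ren} is the same as $Q=P-C\phi$ with
\begin{equation}\label{run}
C(\Lambda)=(\MM_{11}C_R-\MM_{12})Z^{-1},\qquad P(\Lambda)=(Z^T)^{-1}P_R,\qquad Z=\MM_{22}-\MM_{21}C_R .
\end{equation}
The form of $P$ and the symmetry of $C$ follow from Eq.~\eqref{sympl}. The running introduces no energy dependence, and $C(\Lambda)$ is real if $C_R$ is. Where $\det Z=0$ the bare coupling has a pole, and Eq.~\eqref{ren} is used directly.

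Finally we express $a$ and $b$ without reference to $\MM$. Multiply the first equation in \eqref{LSE} by $(G^0Y')^T$, and Eq.~\eqref{ref2} for $Y'$ by $(GU)^T$. Integrating, subtracting and using Eq.~\eqref{sympl}, we find for all $(a',b')$
\begin{align}\label{match}
b'^Ta-a'^Tb={}&b'^T\Big[u+\iota^T\!\int_q\delta V(0,q)\,GU\Big]+\int_qY'^T(G^0-G)U\nonumber\\
&+\int_p\int_q(G^0Y')^T(p)\,\delta V(p,q)\,(GU)(q).
\end{align}
Equations~\eqref{sub}, \eqref{ref}, \eqref{ren} and \eqref{match} with $\Lambda=\infty$ are the \emph{cutoff-free equations}. We solve them in the space $\HH_1$, where $\HH_\sigma$ has the norm
\[
\|U\|_\sigma^2=\int_0^\infty dq\,\langle q\rangle^{-1-2\sigma}|U(q)|^2 .
\]

The $J/\psi p$ and $\eta_cp$ channels enter as in Ref.~\cite{Du21}. One adds $-i\mathcal V_R\,\rho(E)\mathcal V_R^T$ to $C_R$, with real couplings $\mathcal V_R$ and phase space $\rho\ge0$, and the inelastic amplitudes are $U_{\rm in}=-\mathcal V_R^Tb$. This too corresponds to energy-independent bare terms. Indeed, regard $-i\mathcal V_R\rho U_{\rm in}$ as part of $P_R$ and use $b=Z^{-1}(\phi-\MM_{21}P_R)$, with $Z$ built from the real part of $C_R$. One finds the bare coupling $\mathcal V=(Z^T)^{-1}\mathcal V_R$, together with a direct source $\mathcal V^T\MM_{21}P_R$ and a direct contact term $\mathcal V^T\MM_{21}\mathcal V_R$ for the charmonium channels. Neither contains a new parameter.

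\section{Renormalization results}

\subsection{Removal of the cutoff}

\noindent\textbf{Theorem 1.} \emph{Assume (G1), (G2), $0<\lambda_\alpha\le4$ and $\im C_R\le0$. With the running \eqref{run}, Eq.~\eqref{LSE} has exactly one solution for all large $\Lambda$. The vector $b$, and $U(p)$ at each fixed $p$, converge as $\Lambda\to\infty$ with error $O(\Lambda^{-1+\epsilon})$ for every $\epsilon>0$. The limit is the unique solution in $\HH_1$ of the cutoff-free equations.}

\medskip
Hence the $\sigh$, $J/\psi p$ and $\eta_cp$ production amplitudes all have limits. The proof rests on two properties of the scale-invariant part $K_+=\Theta(p-1)K^0$ of the kernel.

Without its two step functions, and at $\Lambda=\infty$, this part is a convolution $K^\infty$ in $\ln p$. By Eq.~\eqref{bounds} it is bounded for the weight $p^{-1-2\sigma}$ if $0<\sigma<2$. It acts on powers as $(1+K^\infty)p^z=\mathcal N(z)p^z$. To find the matrix $\mathcal N$, we use
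\[
I_L(z)=\int_0^\infty dx\,x^{z-1}j_L(x)=2^{z-2}\sqrt\pi\,\frac{\Gamma\big(\frac{L+z}2\big)}{\Gamma\big(\frac{L+3-z}2\big)},\qquad -L<\re z<2 .
\]
For $L=0$ the formula also holds for $-2<\re z<0$ if $j_0$ is replaced by $j_0-1$, which is exactly what the subtraction does. Equation~\eqref{V0} then gives
\begin{equation}\label{N}
\mathcal N_{\alpha\beta}=\delta_{\alpha\beta}-t_{\alpha\beta}\,\nu_{L_\alpha L_\beta}\,\lambda_\beta,\qquad \nu_{LL'}(z)=I_L(-z)I_{L'}(z).
\end{equation}
The integrations may be interchanged for $0<\re z<1$, and the result extends to $\re z<2$ by analyticity. From $I_2=I_0\,z/(3-z)$ and the reflection formula,
\begin{equation}\label{nu}
\nu_{00}=-\frac\omega z,\quad \nu_{02}=-\frac\omega{3-z},\quad \nu_{20}=\frac\omega{3+z},\quad \nu_{22}=\frac{z\,\omega}{9-z^2},\qquad
\omega=\frac\pi2\,\frac{\cot(\pi z/2)}{1-z^2}.
\end{equation}

\medskip
\noindent\textbf{Lemma.} \emph{Let $0<\lambda_\alpha\le4$.}

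\emph{(i) Weight the scalar product of $\HH_1$ by $\lambda_\alpha$ in $S$ waves and by $2\lambda_\alpha$ in $D$ waves. Then $\re\,(U,(1+K_+)U)\ge c\|U\|_1^2$.}

\emph{(ii) $\mathcal N(z)$ is invertible for $0<\re z\le1$.}

\medskip
\noindent\emph{Proof.} (i) The region $p<1$ decouples. By the Plancherel theorem it suffices to bound the weighted Hermitian part of $\mathcal N(1+is)$ uniformly in real $s$. Put $h=\pi\tanh(\pi s/2)/(2s)$, so that $0<h\le\pi^2/4$ and $|s|h\le\pi/2$. On this line $\omega=h/(2+is)$, and
\begin{equation}
\re\nu_{22}=\frac h{16+s^2},\qquad 2\nu_{20}+\nu_{02}^*=\frac{-3is\,h}{(4+s^2)(4+is)} .
\end{equation}
The second expression has modulus at most $3\pi/32$. Set $\zeta_\alpha=\lambda_\alpha U_\alpha$ and use $1/\lambda_\alpha\ge1/4$. Four times the Hermitian form is then at least
\begin{equation}\label{form}
|\zeta_S|^2+2\zeta_D^\dagger(1-x\,t_{DD})\zeta_D-\frac{3\pi}8\,|\zeta_D^\dagger t_{DS}\zeta_S|,\qquad x=4\re\nu_{22}\in\Big[0,\frac{\pi^2}{16}\Big].
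\end{equation}
By Eq.~\eqref{tDD}, $1-x\,t_{DD}$ is positive definite. By Eq.~\eqref{t}, the matrix $t_{SD}(1-x\,t_{DD})^{-1}t_{DS}$ equals $2/(1+2x)$ for $j=\frac12$ and $(5-4x)/(1-x^2)$ for $j=\frac32$. Both are at most $5$, because $x<4/5$. The minimum of \eqref{form} over $\zeta_D$ is therefore at least
\[
\Big(1-\frac{45\pi^2}{512}\Big)|\zeta_S|^2\ge0.13\,|\zeta_S|^2 .
\]
So \eqref{form} is positive for every $\zeta\ne0$, uniformly on the compact range of $x$.

(ii) Since $\nu_{LL'}$ factorizes, $\mathcal N$ is invertible exactly when $d-t$ is, where $d$ is diagonal with entries $1/(\lambda_\alpha\nu_{L_\alpha L_\alpha})$. We have
\[
\frac1{\nu_{00}}=-z^2\Pi,\qquad \frac1{\nu_{22}}=(9-z^2)\Pi,\qquad
\Pi=\frac1{z\omega}=\prod_{l\ge1}\frac{1-z^2/(2l)^2}{1-z^2/(2l+1)^2}.
\]
For real $z\in(0,1]$, $\Pi$ decreases to $\Pi(1)=8/\pi^2$, so the $D$-wave entries of $d$ are at least $16/\pi^2$. The $D$-$D$ block of the symmetric matrix $d-t$ is then positive definite and its $S$-$S$ block is negative definite. Such a matrix is invertible.

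For $\im z>0$, the angles $\vartheta_l=-\arg(l^2-z^2)$ with $l\ge2$ lie in $(0,\pi/2)$ and decrease with $l$. Hence $-\arg\Pi=\sum_l(\vartheta_{2l}-\vartheta_{2l+1})$ lies in $(0,\vartheta_2)$. Writing $z=x+iy$, we also have $\tan\vartheta_2=2xy/(4-x^2+y^2)<y/x$, so $\vartheta_2<\arg z$. It follows that $-z^2\Pi$ and $(9-z^2)\Pi$ both have arguments in $(-\pi,0)$. Thus $\im(d-t)$ is negative definite and $d-t$ is invertible. The case $\im z<0$ follows by conjugation. \hfill$\square$

\medskip
Part (i) makes $1+K_+$ and all its truncations invertible. This solves Eq.~\eqref{ref} for $p>1$, and the equation itself then gives $Y$ for $p<1$.

\medskip
\noindent\emph{Proof of Theorem 1.}

\emph{Step 1: the remainder is compact.} At $\Lambda=\infty$ write $K=K_++R$, with $(RU)(p)=\int dq\,\langle q\rangle^{-1}R(p,q)U(q)$. For $q<1$ the kernel $R$ is bounded. For $q>1$ it has three parts. By Eq.~\eqref{bounds} and (G1), the part from $\delta V$ is $O(q^{-5/4})$, the part from $G-G^0$ is $O(q^{-1}\min(1,p^2/q^2))$, and the part of $K^0$ at $p<1$ is $O(q^{-2})$. Thus for $0<\epsilon\le\frac14$,
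\begin{equation}\label{R}
|R(p,q)|\le c\langle p\rangle^\epsilon\langle q\rangle^{-1-\epsilon},\qquad |(RU)(p)|\le c\langle p\rangle^\epsilon\|U\|_1 ,
\end{equation}
and $R$ is Hilbert-Schmidt on $\HH_1$. By part (i) of the Lemma, the map $\mathcal A(U,u)=(1+K)U-\iota u$ from $\HH_1\oplus\mathbb C^k$ to $\HH_1$ is Fredholm with index $k$.

\emph{Step 2: Eq.~\eqref{sub} has exactly $k$ independent solutions.} We show that $\mathcal A$ is onto. Let a bounded functional $F\mapsto\int_p\chi^TF$ annihilate its range. Then $\int_p|\chi|<\infty$ by the Cauchy-Schwarz inequality. Varying $u$ gives $\iota^T\int_p\chi=0$, which removes the subtraction term. Varying $U$ gives $\chi=Gw$ with $w(q)=-\int_pV(q,p)\chi(p)$. As $\int_q\chi^\dagger w$ is real, $\int_qw^\dagger(\im G)w=0$. By (G2), each component of $w$ vanishes on an interval. But $w$ is analytic, because the potential \eqref{V} is bounded and analytic for $|\im\vec l|<m_\pi/2$. So $w=0$ and $\chi=0$.

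\emph{Step 3: the solutions lie in $\HH_\sigma$ for every $\sigma>0$.} Let $U_+=\Theta(p-1)U$. The function $F=(1+K^\infty)U_+$ is $O(p^2)$ for $p<1$ by Eq.~\eqref{bounds}, and is $O(p^\epsilon)$ for $p>1$ by Eq.~\eqref{R}. Its Mellin transform $\hat F(z)=\int dp\,p^{-z-1}F$ is analytic, and square integrable on vertical lines, for $\epsilon<\re z<2$. On $\re z=1$ we have $\hat U_+=\mathcal N^{-1}\hat F$. By part (ii) of the Lemma, and since $\mathcal N\to1$ as $|\im z|\to\infty$, the matrix $\mathcal N^{-1}$ is bounded and analytic for $\sigma\le\re z\le1$. Choosing $\epsilon<\sigma$ and shifting the inversion contour gives $U\in\HH_\sigma$. The same argument applies to $Y$.

\emph{Step 4: truncation.} We use the standard convergence theorem for Galerkin's method~\cite{Kress}. Let a bounded invertible operator on a Hilbert space be the sum of a compact operator and one whose Hermitian part is at least $c>0$. Let $\Theta_\Lambda$ be orthogonal projections tending strongly to $1$. Then the projected equation is uniquely solvable for large $\Lambda$, and its solution differs from the exact solution $x$ by at most $c\|(1-\Theta_\Lambda)x\|$.

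Apply this with $\Theta_\Lambda=\Theta(\Lambda-p)$ to $\mathcal A$, supplemented by $k$ bounded functionals that are coordinates on its kernel. For large $\Lambda$, Eq.~\eqref{sub} then has a $k$-dimensional space of solutions $(U_\Lambda,u_\Lambda)$, which we extend by zero to $p>\Lambda$. At fixed coordinates, Step~3 gives $\|U_\Lambda-U\|_1+|u_\Lambda-u|\le c\Lambda^{\sigma-1}$ for every small $\sigma>0$. Functions supported in $p<\Lambda$ obey $\|\cdot\|_{\sigma'}\le\Lambda^{1-\sigma'}\|\cdot\|_1$ for $\sigma'\le1$. Hence
\begin{equation}\label{rate}
\|U_\Lambda\|_\sigma\le c,\qquad \|U_\Lambda-U\|_{1-\sigma}\le c\Lambda^{2\sigma-1},
\end{equation}
and likewise for $Y$. By Eq.~\eqref{bounds} and (G1), the bilinear terms in Eq.~\eqref{match} are bounded on $\HH_\sigma\times\HH_{1-\sigma}$ and on $\HH_{1-\sigma}\times\HH_\sigma$. The remaining integral is bounded on $\HH_1$, and so is $(KU)(p)$ at fixed $p$. Therefore $a$, $b$ and $U(p)$ converge with error $O(\Lambda^{2\sigma-1})$.

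\emph{Step 5: the renormalization condition.} Multiply the first equation in \eqref{LSE} by $(GU)^\dagger$ and integrate. Since $\MM$ is real and symplectic,
\begin{equation}\label{flux}
\im(b^\dagger a)=\im(\phi^\dagger Q)=-\int_qU^\dagger(\im G)U .
\end{equation}
The equality of the outer members survives the limit, by Eq.~\eqref{rate} and $\im G=O(q^{-4})$. Suppose a limiting solution has $a+C_Rb=0$. Then $\im(b^\dagger a)\ge0$, so each component of $U$ vanishes on an interval. It is also analytic, as in Step~2, because the subtracted potential is $O(q^{-2})$ locally uniformly in complex $p$. Hence $U=0$ and $u=0$.

The map $(U,u)\mapsto a+C_Rb$ is thus an invertible $k\times k$ matrix on the kernel of $\mathcal A$. By Step~4 its finite-cutoff version converges with error $O(\Lambda^{2\sigma-1})$, and so does the inverse. Applying the inverse to $P_R$ proves the theorem. \hfill$\square$

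\medskip
Adding a fixed, bounded and compactly supported source $F(p)$ to Eq.~\eqref{LSE} adds $F$ to Eq.~\eqref{sub} and $-\int_qY'^TG^0F$ to Eq.~\eqref{match}. The proof is unchanged, so the Green function converges on such sources too.

If one common value of $m_\alpha^2$ is used in the numerator of Eq.~\eqref{G}, then $\MM$ is diagonal in $j$ and independent of the heavy spins. The bare potential then obeys HQSS at every cutoff, with two running couplings, while the thresholds stay physical. The physical $m_\alpha^2$ differ from a common value by about $\pm5\%$. If they are kept, the running generates $S$-wave terms that violate HQSS, but these are fixed by Eq.~\eqref{run} and are not free parameters.

\subsection{Solutions $A$ and $B$}

The two solutions differ in the sign of $C_{1/2}-C_{3/2}$~\cite{Liu,Du20}, and Theorem~1 holds for either sign. In fact, Step~5 uses only that Eq.~\eqref{ren} consists of $k$ linear conditions whose homogeneous solutions have $\im(b^\dagger a)\ge0$. Infinite couplings are therefore allowed. Since $\MM$ is real and symplectic, every real or absorptive contact matrix at any one cutoff lies on a convergent trajectory.

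The cutoff-free equations also allow either ordering of the $K$-matrix poles. We call $E$ a $K$-matrix pole if these equations, with $G$ replaced by $\re G$, real $C_R$ and $P_R=0$, have a nonzero solution.

\medskip
\noindent\textbf{Theorem 2.} \emph{Let $0<\lambda_\alpha\le4$, and let $E_1$ and $E_3$ be any real energies at which (G1) holds. There are $C_{1/2},C_{3/2}\in\mathbb R\cup\{\infty\}$ for which $E_1$ is a $K$-matrix pole with $J^P=\frac12^-$ and $E_3$ is one with $J^P=\frac32^-$.}

\medskip
\noindent\emph{Proof.} Steps 1 and 3 do not use (G2). In each of the two sectors we can thus choose three independent real solutions of Eq.~\eqref{sub}, with finite $a$ and $b$. Write $C_{1/2}=\xi_1/\xi_0$ and $C_{3/2}=\eta_1/\eta_0$. Each $S$ wave gives one condition, $\xi_0a_i+\xi_1b_i=0$ or $\eta_0a_i+\eta_1b_i=0$. By Table~\ref{tab}, the determinants $\Delta_1$ and $\Delta_3$ of the two systems are real and homogeneous in $(\xi,\eta)$, of degrees $(2,1)$ and $(1,2)$.

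Write $\Delta_1=f_0(\xi)\eta_0+f_1(\xi)\eta_1$. It vanishes for $\eta=(f_1,-f_0)$. Inserting this into $\Delta_3$ gives a real form of degree five in $\xi$, which has a nontrivial real zero. This proves the claim unless $f_0$ and $f_1$ have a common zero. In that case, perturb their coefficients and pass to the limit in the compact space $\mathbb{RP}^1\times\mathbb{RP}^1$. \hfill$\square$

\medskip
In particular, both $(E_1,E_3)=(4440,4457)$~MeV and $(4457,4440)$~MeV occur in the renormalized theory with physical pion couplings. This says nothing about the widths or about the quality of a fit. It shows that the existence of the limit cannot be used to exclude solution $A$.

\subsection{Nonrelativistic propagator}

Now consider, on wave functions with $p<\Lambda$,
\begin{equation}\label{HNR}
H_\Lambda=\frac{p^2}{2\mu}+E_{\rm th}-\frac i2\Gamma+V+W_\Lambda,\qquad W_\Lambda(p,q)=\iota\,w_1(q)^T+w_2(p)\,\iota^T .
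\end{equation}
The diagonal matrices $\mu$, $E_{\rm th}$ and $\Gamma>0$ hold the reduced masses, thresholds and constant widths. The $N\times k$ matrices $w_{1,2}$ are arbitrary square-integrable functions, subject only to the operator inequality $\im W_\Lambda\le0$. They may depend on $\Lambda$ and $E$, and may violate HQSS. This class contains the LO terms with their inelastic parts, the $S$-$S$ terms proportional to $p^2+q^2$, and all $S$-$D$ terms of NLO.

\medskip
\noindent\textbf{Theorem 3.} \emph{If $gt$ has $n>k$ positive eigenvalues, there is no real $E$ and no choice of $W_\Lambda$ for which $(H_\Lambda-E)^{-1}$ converges strongly as $\Lambda\to\infty$.}

\medskip
Inverses on a subspace are extended by zero. Strong convergence means that the wave function produced by each fixed normalizable source converges in norm. By Table~\ref{tab}, the theorem applies to all three sectors. The proof compares $H_\Lambda$ with a perfectly absorbing solution. Nelson~\cite{Nelson} obtained such solutions from a complex mass, and Refs.~\cite{Radin,PR} relate them to averages of unitary solutions. Here the average is taken over the cutoff.

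\medskip
\noindent\emph{Proof.} Suppose that the Green function converges. We use reduced radial wave functions and the $L^2$ scalar product.

\emph{Step 1: reduction.} Up to a bounded function, $p^2/2\mu+V$ equals
\[
h=\frac{p^2}{2\mu}-\frac{g\,t}{4\pi r^3}+\frac Br
\]
with a real symmetric matrix $B$. Let $\gamma=\min\Gamma/2$. For bounded $\mathcal B$ with $\im\mathcal B\le-\gamma$, the truncated operator $h+W_\Lambda+\mathcal B$ has an inverse of norm at most $1/\gamma$. Finitely many Neumann series along a line segment therefore transfer strong convergence from one such $\mathcal B$ to any other. So the inverse $\mathcal R_\Lambda$ for $\mathcal B=-i\gamma$ converges. The contractions $S_\Lambda=1+2i\gamma\mathcal R_\Lambda$ then tend strongly to a contraction $S_\infty$.

\emph{Step 2: eliminating the counter terms.} Let $X_\Lambda$ be the space of functions with $p<\Lambda$ and $\iota^T\int_q\psi=0$. Let $\mathcal R^0_\Lambda$ be the inverse of $h-i\gamma$ projected onto $X_\Lambda$. The operator $S^0_\Lambda=1+2i\gamma\mathcal R^0_\Lambda$ is unitary. The matrix elements of $W_\Lambda$ vanish within $X_\Lambda$. Hence $\mathcal R_\Lambda f=\mathcal R^0_\Lambda f$ whenever $\mathcal R_\Lambda f\in X_\Lambda$, which amounts to $k$ linear conditions on $f$.

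Fix independent functions $f_1,\dots,f_n$. Since $n>k$, for each $\Lambda$ their span contains a unit vector $f$ with $S_\Lambda f=S^0_\Lambda f$. The contraction $S_\Lambda$ preserves its norm, so $S_\Lambda^\dagger S^0_\Lambda f=S_\Lambda^\dagger S_\Lambda f=f$. As $S_\Lambda f_i\to S_\infty f_i$, it follows that
\begin{equation}\label{det}
\det\big[(f_i,f_j)-(S_\infty f_i,S^0_\Lambda f_j)\big]\to0 .
\end{equation}

\emph{Step 3: waves falling to the origin.} By Sylvester's law, $\Omega=\frac g{4\pi}\sqrt{2\mu}\,t\sqrt{2\mu}$ has $n$ positive eigenvalues $\kappa_i^2$, with orthonormal eigenvectors. For each of them, with $\kappa>0$ and eigenvector $e_0$, set
\[
\psi=\sqrt{2\mu}\;r^{3/4}\exp\big(2i\kappa/\sqrt r-r^2\big)\sum_{l=0}^3e_l\,r^{l/2}.
\]
Then $h\psi=O(r^{-1/4})$ at the origin if, for $l\le3$,
\[
(\kappa^2-\Omega)e_l+i\kappa(l-1)e_{l-1}+\Big[L(L+1)-\frac{(2l-1)(2l-5)}{16}\Big]e_{l-2}=0 .
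\]
This recursion is solvable. For $l\ge2$ its projection on the eigenspace of $\kappa^2$ fixes that component of $e_{l-1}$, and the complementary projection fixes the rest of $e_l$.

Put $f_i=(h-i\gamma)\psi_i$ and $y_i=(h+i\gamma)\psi_i$, which are square integrable. For a combination with coefficients $x_i$, integration by parts leaves only the flux at the origin:
\begin{equation}\label{loss}
\|y\|^2-\|f\|^2=4\gamma\im(\psi,h\psi)=-4\gamma\sum_i\kappa_i|x_i|^2 .
\end{equation}
In particular, the $f_i$ are independent.

\emph{Step 4: complex cutoff.} Write $f^{[\Lambda]}(r)=\Lambda^{-1/2}f(r/\Lambda)$. For real $\Lambda$ this dilation is unitary and maps $X_\Lambda$ onto $X_1$. Thus
\[
\Phi(\Lambda)\equiv(\varphi,\mathcal R^0_\Lambda f_j)=\big(\varphi^{[\Lambda^*]},\mathcal D(\Lambda)^{-1}f_j^{[\Lambda]}\big),\qquad
\mathcal D(\Lambda)=\Lambda^2T+\Lambda^3v_3+\Lambda v_1-i\gamma ,
\]
where $T$, $v_3$ and $v_1$ are the three terms of $h$ projected onto $X_1$. They are bounded and Hermitian. We take $\varphi$ to be a polynomial times $e^{-r}$; such functions are dense.

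Hardy's inequality gives $|(\chi,v_1\chi)|\le c\|T^{1/2}\chi\|\,\|\chi\|$. Hence, for $\theta=\arg\Lambda\in[0,\theta_0]$ with $\theta_0$ small,
\begin{equation}\label{sector}
-\im\big[e^{-3i\theta}\mathcal D\big]=|\Lambda|^2T\sin\theta+|\Lambda|v_1\sin2\theta+\gamma\cos3\theta\ \ge\ \tfrac12\big(|\Lambda|^2T\sin\theta+\gamma\big).
\end{equation}
So $\Phi$ is bounded and continuous in this sector, and analytic inside it.

Fix $\theta>0$ and let $|\Lambda|\to\infty$. Undo the real dilation by $|\Lambda|$ in $\mathcal D^{-1}f_j^{[\Lambda]}$. By Eq.~\eqref{sector}, the resulting functions have bounded norm and kinetic energy. A smooth test function of compact support in $r>0$ differs from its projection on $X_{|\Lambda|}$ by less than any power of $1/|\Lambda|$. Every weak limit point therefore solves, for $r>0$, the equation $(h-i\gamma)\chi=f_j$ rotated by $r\to re^{-i\theta}$. The rotated function $\psi_j^{[e^{i\theta}]}$ solves the same equation. It vanishes exponentially at the origin, so it also has finite kinetic energy.

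Let $\delta$ be the difference of these two solutions. Test its homogeneous equation with $\tau^2\delta$, where $\tau$ rises from $0$ at $r=\varepsilon$ to $1$ at $r=2\varepsilon$. The estimate \eqref{sector} gives
\[
\|\tau\delta\|^2\le c\,\|\tau'\delta\|\,\big(\|\tau'\delta\|+\|\delta'\|\big).
\]
The right side tends to zero with $\varepsilon$, since $\delta/r\in L^2$ by Hardy's inequality. So $\delta=0$. Rotating the $r$ contour back, we obtain $\Phi\to(\varphi,\psi_j)$ on every ray with $0<\theta\le\theta_0$.

\emph{Step 5: averaging.} Let $F$ be a polynomial in finitely many functions $\Phi$. By Cauchy's theorem, $\int_\Lambda^{2\Lambda}F\,d\Lambda'/\Lambda'$ differs by $O(\theta)$ from the corresponding integral along the ray of angle $\theta$. Letting $\Lambda\to\infty$ and then $\theta\to0$, we see that the logarithmic mean of $F$ over $[\Lambda,2\Lambda]$ tends to its limit on the rays.

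Apply this to the determinant in Eq.~\eqref{det}, approximating $S_\infty f_i$ by functions $\varphi$. The approximation is uniform in real $\Lambda$. Since $f_j+2i\gamma\psi_j=y_j$, we get
\[
\det\big[(f_i,f_j)-(S_\infty f_i,y_j)\big]=0 .
\]
Some nonzero combination then satisfies $\|f\|^2=(S_\infty f,y)\le\|f\|\,\|y\|$. This contradicts Eq.~\eqref{loss}. \hfill$\square$

\medskip
For removing the cutoff, the $S$-$D$ counter terms are thus unnecessary with the propagator \eqref{G} and insufficient with the nonrelativistic one. These are asymptotic statements, and the convergence in Theorem~1 should set in only for $\Lambda$ above the hadron masses. They are compatible with the finding of Refs.~\cite{Du21,Du21b} that an $S$-$D$ term softens the cutoff dependence at lower $\Lambda$, and the data may still require such a term as a higher-order correction. Our proofs do not cover the energy dependence of the exchanged pion or the explicit $\Lambda_c\bar D^{(*)}$ channels considered there. The condition $\lambda_\alpha\le4$ holds for $0<g_1g_2\le0.26$, which includes the value $0.24$ used in those fits. Within this framework, the cutoff-free equations can be fitted for both spin assignments, and the choice between them has to come from the data.

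\end{document}
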